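\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theo}{Theorem}
\newtheorem{Lem}[Theo]{Lemma}
\newtheorem{Cor}[Theo]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\KK}{\mathsf{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}
\title{The cross number of cyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
MSC-Index: 11B30, 11B75, 20K01

\section{Introduction and Results}

Let $A$ be a multiset of elements of a non-trivial finite abelian group $G$.
We call $A$ zero-sum free if none of its non-empty subsets adds up to $0$.
We call it a minimal zero-sum if it is non-empty and adds up to $0$, while its
proper subsets are zero-sum free. Motivated by factorization in number fields,
Krause \cite{Kr} introduced the \emph{cross number}
\[
\kk(A)=\sum_{a\in A}\frac1{\ord(a)}.
\]
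Its maximum over zero-sum free multisets is denoted by $\kk(G)$, and its maximum
over minimal zero-sums by $\KK(G)$. Write $G=\bigoplus\Z_{n_i}$ with prime powers
$n_i$. Taking $n_i-1$ copies of a generator of each summand, and then completing
to a zero-sum, one finds
\[
\kk(G)\geq\kk^*(G):=\sum_i\Big(1-\frac1{n_i}\Big),\qquad
\KK(G)\geq\KK^*(G):=\kk^*(G)+\frac1{\exp(G)}.
\]
Krause and Zahlten \cite{KZ} conjectured that $\KK(G)=\KK^*(G)$, which implies
$\kk(G)=\kk^*(G)$. For cyclic groups both statements are open; see \cite{Zh} for
a recent discussion. Girard \cite[Conjecture~7.1]{Gi1} conjectured in addition
that a zero-sum free multiset with $\kk(A)\geq\kk^*(G)$ has at most
$\sum(n_i-1)$ elements. Beyond $p$-groups, he verified this for $\Z_{2p^a}$.

Geroldinger \cite{Ge} proved the conjecture of Krause and Zahlten for $p$-groups.
Geroldinger and Schneider \cite{GS} treated $\Z_{p^a}\oplus\Z_{p^b}\oplus\Z_q^s$.
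They also treated $\Z_m\oplus\Z_q^s$ with $q\nmid m$, provided that either $m$ has
at most three prime factors, which are not $2,3,5$, or the $k$-th prime factor of
$m$ is at least $k^3$ for all $k$. Kim \cite{Ki} added $\Z_{pqr}$ and the sum of a
$p$-group and a cyclic $q$-group. He \cite{He} showed that
$\kk(\Z_n)=\kk^*(\Z_n)$ if $n$ is \emph{wide}. This means that
$\sigma(n')/n'\leq q/(q-1)$ for every prime $q\mid n$, where $n'$ is the part of
$n$ composed of primes larger than $q$, and $\sigma$ is the sum of divisors.
These results do not cover, for example, $n=30030$ or $n=210^2$.

Here we replace such conditions on the spacing of the prime factors by a single
inequality. Throughout, $p$ and $q$ are primes, and
\[
G=P\oplus\Z_m,\qquad n=\exp(G)=\prod_{q\in\PP}q^{k_q},
\]
where $P$ is a non-trivial $p$-group, $p\nmid m$, and $\PP$ is the set of prime
factors of $n$. If $G$ is cyclic, we always take $p=\min\PP$. For $q\in\PP$ put
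\[
x_q=\frac1q+\dots+\frac1{q^{k_q}},\qquad
\lambda_q=\begin{cases}1,& q=p\text{ or }k_q\leq2,\\
q/(q+1),&\text{otherwise},\end{cases}
\]
and for $R\subseteq\PP$ put
\[
\Phi(R)=\prod_{q\in R}(1+x_q)-1-\sum_{q\in R}x_q,\qquad
\Lambda(R)=\sum_{q\in R}\lambda_qx_q.
\]
Call an integer \emph{mixed} if it has at least two distinct prime factors. Then
$\Phi(\PP)$ is the sum of the reciprocals of the mixed divisors of $n$, and
$\Lambda(\PP)$ is roughly the same sum over the prime powers dividing $n$.

\begin{Theo}\label{thm:little}
Suppose that $\Phi(\PP)\leq\Lambda(\PP)$, and that one of the following holds.
\begin{enumerate}
\item $P$ is cyclic.
\item $\Phi(R\cup\{p\})\leq\Lambda(R)$ for every set $R\subseteq\PP$ of primes
larger than $p$.
\end{enumerate}
Then $\kk(G)=\kk^*(G)$.
\end{Theo}

The second condition is automatic if $p=\max\PP$. With a little more room we
obtain the full conjecture, together with the structure of the extremal sets.

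\begin{Theo}\label{thm:big}
Let $G=\Z_n$, and suppose that $\Phi(\PP)\leq\frac78\Lambda(\PP)$. Then
$\KK(G)=\KK^*(G)$. Moreover, a zero-sum free multiset $A$ with
$\kk(A)\geq\kk^*(G)$ consists of elements of prime power order. In particular,
$|A|\leq\sum_q(q^{k_q}-1)$.
\end{Theo}

As usual, $\omega(n)$ is the number of distinct prime factors of $n$.

\begin{Cor}\label{cor:num}
The conjectures of Krause and Zahlten and of Girard hold for $\Z_n$ in each of
the following cases.
\begin{enumerate}
\item $\sigma(n')\leq2n'$, where $n'=n/p^{k_p}$ and $p$ is the least prime factor
of $n$.
\item $\omega(n)\leq4$.
\item $n$ is squarefree and $\omega(n)\leq9$.
\end{enumerate}
Furthermore, $\kk(\Z_n)=\kk^*(\Z_n)$ if $\omega(n)\leq5$, and also if $n$ is
squarefree and $\omega(n)\leq13$.
\end{Cor}

Case (1) contains all wide numbers, for which He determined only $\kk(\Z_n)$. It
also contains every $n$ whose odd part is not abundant. The odd abundant numbers
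have density about $1/500$ (see \cite{KPP}), so both conjectures hold for more
than $99\%$ of all cyclic groups.

We do not settle the conjectures for all cyclic groups. For instance, the
hypothesis of Theorem~\ref{thm:little} fails for the product of the primes up to
$43$. For arbitrary $n$, Girard \cite{Gi2} proved a bound which implies
$\kk(\Z_n)\leq2\omega(n)$. We obtain the conjectured value, which is of order
$\omega(n)$, with a power saving in the error term.

\begin{Theo}\label{thm:asymp}
For all $n>1$ we have $\KK(\Z_n)=\KK^*(\Z_n)+O(\omega(n)^{1/3})$, with an
absolute implied constant. The same holds for $\kk$ and $\kk^*$.
\end{Theo}

The strategy comes from the work of Bhowmik, Halupczok and Schlage-Puchta
\cite{BHS} on Property B. They let the elements of highest multiplicity fill a
large box, and exchange groups of other elements for further copies of these.
What cannot be exchanged is then bounded by the amount by which the box falls
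short of the whole group. For us the box is made from the elements of prime power
order, and it lives in the character group.

Passing to characters is a classical device, due to van Emde Boas and Kruyswijk
\cite{EK}, and group algebras were applied to cross numbers in \cite{Ge,GS}.
Merging elements of equal order is the method of \cite{Gi2,He}. There, merging at
the prime $q$ takes $q$ elements. The new point is that on the dual side the
elements of prime power order can be used again and again, so that merging takes
only as many elements as there are gaps in the box. The remainder is therefore
proportional to the gaps, and can be compared with them.

Section~\ref{sect:aux} contains three general lemmas. In
Section~\ref{sect:replace} we describe the replacements, and in
Section~\ref{sect:reduced} we estimate what is left over and prove
Theorem~\ref{thm:little}. Theorem~\ref{thm:big} is proved in
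Section~\ref{sect:stable}, and the last two statements in
Section~\ref{sect:asymp}.

\section{Auxiliary results}\label{sect:aux}

We map $\Z_{q^k}$ into $[0,1)$ by reversing digits, that is, $\sum y_iq^i$ with
$0\leq y_i<q$ goes to $\sum y_iq^{-i-1}$. For $i\leq k$, the residue classes
modulo $q^i$ then become the intervals $[aq^{-i},(a+1)q^{-i})$. Let
$I_q(\mu)\subseteq\Z_{q^k}$ be the preimage of $[0,\mu)$. The following is the
construction familiar from Kraft's inequality.

\begin{Lem}\label{Lem:Kraft}
Let $1\leq i_1\leq\dots\leq i_s\leq k$, and put $\tau_j=q^{-i_1}+\dots+q^{-i_j}$
and $\tau_0=0$.
\begin{enumerate}
\item If $l\leq i_1$ and $\tau_{j-1}<q^{-l}$, then $\tau_j\leq q^{-l}$.
\item If $\tau_j\leq1$, then $I_q(\tau_j)$ is a disjoint union of residue classes
with moduli $q^{i_1},\dots,q^{i_j}$.
\end{enumerate}
\end{Lem}
\begin{proof}
Both $\tau_{j-1}$ and $q^{-l}$ are multiples of $q^{-i_j}$, which gives (1). For
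the same reason, $[\tau_{u-1},\tau_u)$ is a residue class modulo $q^{i_u}$ for
each $u\leq j$.
\end{proof}

Let $D$ be a multiset of divisors of $n$, and put $w(D)=\sum_{d\in D}1/d$. Write
$d\in D$ as $d=p^id'$ with $d'\mid m$. A \emph{placement} of $D$ assigns to each
entry $d$ a residue class modulo $d'$ in $\Z_m$. The entry gives every point of
this class the \emph{mass} $p^{-i}$ if $i\geq1$, and the mass $\infty$ if $i=0$.

The next lemma combines the arguments of \cite{EK} and \cite{Ge}.

\begin{Lem}\label{Lem:algebra}
Let $A$ be zero-sum free, and let $D$ be the multiset of the orders of its
elements. Then in every placement of $D$ some point of $\Z_m$ has total mass at
most $\kk^*(P)$.
\end{Lem}
\begin{proof}
Let $F$ be an algebraically closed field of characteristic $p$. Write
$P=\bigoplus\langle e_j\rangle$ with $\ord(e_j)=p^{a_j}$. Then $F[P]$ is generated
by the elements $Z_j=X^{e_j}-1$, and $Z_j^{p^{a_j}}=0$. Give $Z_j$ the weight
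$p^{-a_j}$, so that monomials of weight larger than $\kk^*(P)$ vanish.

Let $y=\sum y_je_j$ have order $p^i>1$. Then $X^y=\prod(1+Z_j)^{y_j}$. If
$a_j>i$, the $j$-th factor is a power of $1+Z_j^{p^{a_j-i}}$. If $a_j\leq i$, then
$Z_j$ has weight at least $p^{-i}$. Hence $1-X^y$ is a combination of monomials of
weight at least $p^{-i}$. It follows that $\prod_u(1-X^{y_u})=0$ whenever some
$y_u$ is $0$, or $\sum_u1/\ord(y_u)>\kk^*(P)$.

Now suppose that some placement gives every point a mass larger than $\kk^*(P)$.
Let $\zeta\in F$ be a primitive $m$-th root of unity. Let $(y_u,h_u)$ be the
elements of $A$, and let $z_u$ lie in the class assigned to the $u$-th of them.
Put
\[
f=\prod_u\big(1-\zeta^{-z_uh_u}X^{(y_u,h_u)}\big)\in F[G].
\]
For $z\in\Z_m$ consider the homomorphism $F[G]\to F[P]$ given by
$X^{(y,h)}\mapsto\zeta^{zh}X^y$. If $z\equiv z_u\pmod{\ord(h_u)}$, it maps the
$u$-th factor to $1-X^{y_u}$. Thus it maps $f$ to $0$. Since $p\nmid m$, these $m$
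homomorphisms are jointly injective, so $f=0$. But $A$ is zero-sum free, so the
coefficient of $X^0$ in $f$ is $1$.
\end{proof}

The inequality $\Phi(R)\leq c\Lambda(R)$ can be written as
\begin{equation}\label{eq:cond}
\prod_i(1+x_i)\leq1+\sum_i(1+c\lambda_i)x_i,
\end{equation}
where $i$ runs through $R$. It has the following monotonicity property.

\begin{Lem}\label{Lem:mono}
Let $3/4\leq c\leq1$, $0\leq x_i\leq\bar x_i$ and
$2/3\leq\bar\lambda_i\leq\lambda_i\leq1$. If \eqref{eq:cond} holds for the pairs
$(\bar x_i,\bar\lambda_i)$, then it holds for the pairs $(x_i,\lambda_i)$. In
particular, $\Phi(\PP)\leq c\Lambda(\PP)$ implies $\Phi(R)\leq c\Lambda(R)$ for
all $R\subseteq\PP$.
\end{Lem}
\begin{proof}
We may assume that $\lambda_i=\bar\lambda_i$. The difference of the two sides is
affine in each $x_i$, so we may also assume that $x_i\in\{0,\bar x_i\}$. Put
$\Pi=\prod(1+x_i)$. If $\Pi\leq2$, then
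$\Pi-1\leq\frac32\log\Pi\leq\frac32\sum x_i$, and \eqref{eq:cond} follows. If
$\Pi>2$, raising $x_i$ from $0$ to $\bar x_i$ changes the left side minus the
right side by $\bar x_i(\Pi-1-c\lambda_i)\geq0$. Doing this for one index after
another, we arrive at the inequality which we assumed.
\end{proof}

\section{Replacing elements of a zero-sum free set}\label{sect:replace}

A \emph{configuration} consists of a number $\kappa\in[0,\kk^*(P)]$, a multiset
$D$ of divisors of $n$, and for each prime $q\mid m$ a number $\mu_q\in(0,1]$ of
the form
\[
\mu_q=b_q\,q^{-l_q},\qquad 1\leq b_q\leq q^2,\quad 0\leq l_q\leq k_q,
\]
with integers $b_q,l_q$. We always choose $l_q$ as large as possible. Then
$l_q\geq1$, and either $l_q=k_q$ or $b_q>q$. If $k_q\leq2$, then $l_q=k_q$.

The \emph{box} of the configuration is $\prod_qI_q(\mu_q)\subseteq\Z_m$. We call
the configuration \emph{free} if in every placement of $D$ some point of the box
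has mass at most $\kappa$. Note that $1\notin D$ in this case. The \emph{defect}
is
\[
\Delta=\kappa+\sum_{q\mid m}(\mu_q-q^{-k_q})-w(D).
\]
With a zero-sum free multiset $A$ we associate the configuration in which
$\kappa=\kk^*(P)$, all $\mu_q$ are $1$, and $D$ consists of the orders of the
elements of $A$. It is free by Lemma~\ref{Lem:algebra}, and its defect is
$\kk^*(G)-\kk(A)$.

\begin{Lem}\label{Lem:replace}
Each of the following steps turns a free configuration into a free configuration,
and decreases $\sum_{d\in D}d$.
\begin{enumerate}
\item Remove an entry $p^i$, and decrease $\kappa$ by $p^{-i}$.
\item Remove an entry $q^i$ with $q\mid m$ and $i\leq l_q$, and decrease $\mu_q$
by $q^{-i}$.
\item Let $q\mid m$, and suppose that the entries $q^i$ with $i>l_q$ have total
weight $w$ at least $q^{-l_q}$. Replace some of them, of total weight exactly
$q^{-l_q}$, by one entry $q^{l_q}$.
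\item Let $e>1$ and $q\nmid e$, and let $q^{i_1}e,\dots,q^{i_s}e$ be some entries
of $D$, where $1\leq i_1\leq\dots\leq i_s$. Define $\tau_j$ as in
Lemma~\ref{Lem:Kraft}. Suppose that
\[
q\mid m\text{ and }\tau_j\geq\mu_q,\qquad\text{or}\qquad
q=p,\ \kappa<1\text{ and }\tau_j>\kappa,
\]
and take the least such $j$. Replace $q^{i_1}e,\dots,q^{i_j}e$ by one entry $e$.
\end{enumerate}
Steps (1) to (3) preserve $\Delta$. Step (4) decreases it by
$(1-\tau_j)/e\geq0$.
\end{Lem}
\begin{proof}
In step (4) we have $\tau_{j-1}<1$, so $\tau_j\leq1$ by Lemma~\ref{Lem:Kraft}. The
claims on $\Delta$ and on $\sum d$ are now clear. Call a placement \emph{complete}
if every point of the box has mass larger than $\kappa$. We check that the new
data form a configuration, and that a complete placement for the new
configuration would yield one for the old.

(1) The entry gives mass $p^{-i}$ to every point. Hence $p^{-i}\leq\kappa$, as the
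configuration is free, and the claim follows.

(2) Write $\mu,b,l$ for $\mu_q,b_q,l_q$. We have $q^{-i}<\mu$, for otherwise this
entry alone would cover the box. Since $\mu\leq q^{2-l}$, we get
$i\in\{l-1,l\}$. The new value is $(b-q)q^{-l}$ or $(b-1)q^{-l}$, and has the
required form.

If $i=l$, then $I_q(\mu)\setminus I_q(\mu-q^{-l})$ is one class modulo $q^l$, and
we place the entry there. If $i=l-1$, then $\mu\leq q^{1-i}$. Let $\pi$ be the
permutation of $\Z_{q^{k_q}}$ which acts on $[0,q^{1-i})$ as the cyclic shift by
$q^{-i}$, and fixes all other points. It maps residue classes to residue classes
of the same modulus, and it maps $I_q(\mu-q^{-i})$ onto
$I_q(\mu)\setminus I_q(q^{-i})$. We apply $\pi$ to the $q$-coordinate of the given
placement, and put the entry $q^i$ on $I_q(q^{-i})$.

(3) Suitable entries exist by Lemma~\ref{Lem:Kraft}~(1). By
Lemma~\ref{Lem:Kraft}~(2) they can be placed so as to partition any given class
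modulo $q^{l_q}$.

(4) Let $C$ be the class assigned to $e$. If $q\mid m$, we cover $I_q(\mu_q)$ by
classes with moduli $q^{i_1},\dots,q^{i_j}$, and assign their intersections with
$C$ to the old entries. These entries have the same $p$-part as $e$, so no point
of the box loses mass. If $q=p$, we place all the old entries on $C$. Every point
of $C$ then has mass at least $\tau_j>\kappa$.
\end{proof}

Step (4) does not enlarge the box, although it relies on the elements which were
spent on shrinking it. This is the reuse mentioned in the introduction.

\section{The elements which cannot be replaced}\label{sect:reduced}

Call a free configuration \emph{reduced} if no step of Lemma~\ref{Lem:replace}
applies. Every sequence of steps terminates, so every free configuration leads to
a reduced one whose defect is not larger. For a reduced configuration put
\[
B_p=L_p=\kappa,\qquad B_q=\mu_q-q^{-l_q},\quad L_q=\mu_q-q^{-k_q}\quad(q\mid m),
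\]
and $t_q=L_q/x_q$ for $q\in\PP$. Let $W$ be the total weight of the mixed entries.
Let $Q\subseteq\PP$ be any set which contains all their prime factors, and put
$Q_s=\{q\in Q:t_q>s\}$.

\begin{Lem}\label{Lem:reduced}
A reduced configuration has the following properties.
\begin{enumerate}
\item $\Delta\geq\sum_{q\in\PP}B_q-W$.
\item $\int_0^\infty\Lambda(Q_s)\,ds\leq\sum_{q\in Q}B_q$.
\item If $\kappa<1$, then $W\leq\int_0^\infty\Phi(Q_s)\,ds$. In any case,
$W\leq\int_0^\infty\Phi(Q_s\cup\{p\})\,ds$.
\item $t_q\leq q-1$ for $q\mid m$. If $P$ is cyclic, this holds for $q=p$ as well.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) No entry is a power of $p$. For $q\mid m$, the entries which are powers of $q$
have total weight less than $q^{-l_q}$, since steps (2) and (3) do not apply. This
weight is a multiple of $q^{-k_q}$, so it is at most $q^{-l_q}-q^{-k_q}$.

(2) The integral equals $\sum_{q\in Q}\lambda_qL_q$, so it suffices to show that
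$\lambda_qL_q\leq B_q$. If $q=p$ or $l_q=k_q$, then $L_q=B_q$. Otherwise
$k_q\geq3$ and $b_q\geq q+1$, and therefore
\[
B_q=\frac{b_q-1}{b_q}\,\mu_q\geq\frac q{q+1}\,L_q=\lambda_qL_q.
\]

(3) For $J\subseteq Q$ with $|J|\geq2$, let $W_J$ be the total weight of the
entries whose set of prime factors is $J$, and put $x_J=\prod_{q\in J}x_q$. Let
$q\in J$, where either $q\mid m$, or $q=p$ and $\kappa<1$. Fix a divisor $e$ of
$n$ whose set of prime factors is $J\setminus\{q\}$. As step (4) does not apply,
the sum of $q^{-i}$ over all entries $q^ie$ with $i\geq1$ is at most $L_q$. For
$q\mid m$ we use here that this sum and $\mu_q$ are both multiples of $q^{-k_q}$.
Dividing by $e$ and summing over $e$, we obtain
\[
W_J\leq L_q\,x_{J\setminus\{q\}}=t_q\,x_J.
\]
If $\kappa<1$, then $W_J\leq x_J\min_{q\in J}t_q$, and this minimum is the measure
of the set of $s\geq0$ with $J\subseteq Q_s$. Now sum over $J$, and note that
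$\Phi(R)$ is the sum of $x_J$ over all $J\subseteq R$ with $|J|\geq2$. For the
second bound, take the minimum over $J\setminus\{p\}$ instead.

(4) In these cases $L_q\leq1-q^{-k_q}=(q-1)x_q$.
\end{proof}

\begin{Lem}\label{Lem:defect}
Under the hypotheses of Theorem~\ref{thm:little}, every free configuration
satisfies $\Delta\geq0$.
\end{Lem}
\begin{proof}
We may assume that the configuration is reduced, and we take $Q=\PP$. By
Lemma~\ref{Lem:mono}, $\Phi(Q_s)\leq\Lambda(Q_s)$ for all $s$. If $\kappa<1$,
which is always the case for cyclic $P$, then Lemma~\ref{Lem:reduced} gives
$W\leq\sum B_q$, and hence $\Delta\geq0$.

Suppose that $\kappa\geq1$. Then $t_p>p-1$, because $x_p<1/(p-1)$. For $s<t_p$ we
have $Q_s\cup\{p\}=Q_s$. For $s\geq t_p$, all primes in $Q_s$ are larger than $p$,
by Lemma~\ref{Lem:reduced}~(4). In both ranges
$\Phi(Q_s\cup\{p\})\leq\Lambda(Q_s)$, and we conclude as before.
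\end{proof}

Applied to the configuration associated with a zero-sum free multiset $A$, this
gives $\kk(A)\leq\kk^*(G)$. Theorem~\ref{thm:little} is proved.

\section{Zero-sum free sets of almost maximal cross number}\label{sect:stable}

In this section $G=\Z_n$ and $\Phi(\PP)\leq\frac78\Lambda(\PP)$. Thus $\kappa<1$,
all primes dividing $m$ are odd, and $\lambda_q\geq3/4$ for all $q$. We note that
\begin{equation}\label{eq:three}
\Phi(R)\leq\tfrac34\Lambda(R)\qquad\text{if }|R|\leq3.
\end{equation}
This follows from Lemma~\ref{Lem:mono}, applied with the pairs $(1,\frac34)$,
$(\frac12,\frac34)$, $(\frac14,\frac56)$. For these pairs and $c=3/4$, both sides
of \eqref{eq:cond} equal $15/4$.

\begin{Lem}\label{Lem:stable}
Let $A$ be zero-sum free. Suppose that all its elements have order at most $d$,
and that $\kk(A)>\kk^*(G)-1/d$. Then all its elements have prime power order.
\end{Lem}
\begin{proof}
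Apply any sequence of steps to the configuration associated with $A$. All entries
remain at most $d$, and by Lemma~\ref{Lem:defect} we have $0\leq\Delta<1/d$
throughout. A step of type (4) decreases $\Delta$ by a multiple of
$1/(q^{i_j}e)$, that is, by $0$ or by at least $1/d$. Hence
\begin{equation}\label{eq:exact}
\tau_j=1\quad\text{in every step of type (4) of every such sequence.}
\end{equation}

Fix a sequence of steps which ends in a reduced configuration. We first show that
this configuration has no mixed entries. Suppose otherwise, and let $Q$ be the set
of their prime factors, so that $|Q|\geq2$.

For $q\in Q$ there is an entry $q^ie\leq d$ with $i\geq1$, $e\geq2$ and
$q\nmid e$. We claim that $B_q\geq q^{-i}$. Since step (4) does not apply, we have
$\kappa\geq p^{-i}$ if $q=p$, and $\mu_q>q^{-i}$ if $q\mid m$. This gives the
claim if $q=p$ or $i\leq l_q$. If $i>l_q$, then $b_q>q$, and
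$B_q\geq q^{-l_q}>q^{-i}$. Thus $B_q\geq2/d$ for all $q\in Q$.

Put $c=3/4$ if $|Q|\leq3$, and $c=7/8$ otherwise. By \eqref{eq:three} and
Lemma~\ref{Lem:mono} we have $\Phi(Q_s)\leq c\Lambda(Q_s)$ for all $s$. Now
Lemma~\ref{Lem:reduced} yields
\[
\Delta\geq(1-c)\sum_{q\in Q}B_q\geq\frac{2(1-c)|Q|}d\geq\frac1d,
\]
a contradiction. So $W=0$, and consequently $B_q\leq\Delta<1/d$ for all $q\in\PP$.

Suppose now that $A$ has an element of mixed order. Mixed entries disappear only
in steps of type (4), so our sequence contains such a step. Let the last one
replace $q^{i_1}e,\dots,q^{i_j}e$ by $e$. Then $e$ is a power of a prime different
from $q$, and $d\geq2q$. Each later step involves a single prime, and only entries
which are powers of that prime. We may therefore carry out the later steps
involving $q$ before the replacement. After this, $\kappa$ (if $q=p$) or $\mu_q$
(if $q\mid m$) has its final value. In the respective cases,
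\[
\kappa=B_p<\frac12,\qquad
\mu_q=B_q+q^{-l_q}<\frac1{2q}+\frac1q\leq\frac12.
\]
On the other hand, \eqref{eq:exact} gives $\tau_{j-1}=1-q^{-i_j}\geq1/2$. Hence
step (4) now applies to the first $j-1$ of these entries, with a sum less than
$1$. This contradicts \eqref{eq:exact}.
\end{proof}

We can now prove Theorem~\ref{thm:big}. If $A$ is zero-sum free and
$\kk(A)\geq\kk^*(G)$, then Lemma~\ref{Lem:stable} applies with $d=n$. The bound
for $|A|$ follows, since a zero-sum free multiset in $\Z_{q^k}$ has fewer than
$q^k$ elements.

Next, if $q^j$ exactly divides $d$, then
\[
\KK^*(\Z_{dq})-\KK^*(\Z_d)=\frac{q-1}q\Big(\frac1{q^j}-\frac1d\Big)\geq0,
\]
where we put $\KK^*(\Z_1)=1$. Hence $\KK^*(\Z_d)\leq\KK^*(\Z_n)$ for all
$d\mid n$.

Suppose that $U$ is a minimal zero-sum with $\kk(U)>\KK^*(\Z_n)$. Let $g\in U$
have the largest order, say $d$. By Lemma~\ref{Lem:stable}, all elements of
$U\setminus\{g\}$ have prime power order. Let $U_q$ consist of those whose order
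is a power of $q$, and let $g_q$ be the $q$-component of $g$. Then $U_q$ is
zero-sum free and has sum $-g_q$. If $g_q=0$, it is therefore empty. Otherwise
$U_q\cup\{g_q\}$ is a minimal zero-sum in $\Z_{q^{k_q}}$. Since
$\KK(\Z_{q^k})=1$ (see \cite{Kr} or \cite{Ge}), we obtain
\[
\kk(U)\leq\sum_{q\mid d}\Big(1-\frac1{\ord(g_q)}\Big)+\frac1d
=\KK^*(\Z_d)\leq\KK^*(\Z_n).
\]
This contradiction completes the proof of Theorem~\ref{thm:big}.

\section{Numerical and asymptotic estimates}\label{sect:asymp}

\subsection{Orders covered by the theorems}
To prove Corollary~\ref{cor:num} we verify \eqref{eq:cond}, with $c=7/8$ for cases
(1) to (3), and with $c=1$ for the last assertion.

In case (1) put $Y=\sigma(n')/n'=\prod_{q\neq p}(1+x_q)$. We have $\lambda_p=1$,
$\lambda_q\geq3/4$, and $\sum_{q\neq p}x_q\geq\log Y$. So it suffices to show that
\[
(1+x)Y\leq1+\frac{15}8x+\frac{53}{32}\log Y
\qquad(0\leq x\leq1,\ 1\leq Y\leq2).
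\]
The left side minus the right side is affine in $x$ and convex in $Y$, so we need
only check the four corners. At $(x,Y)=(0,1)$ there is equality. The other three
corners give $2\leq2.148\ldots$, $2\leq2.875$ and $4\leq4.023\ldots$

For the remaining cases we use Lemma~\ref{Lem:mono}, and arrange the prime factors
of $n$ in increasing order. If $\omega(n)\leq5$, we may take for
$(\bar x_i,\bar\lambda_i)$ the pairs
\[
(1,1),\quad\Big(\frac12,\frac34\Big),\quad\Big(\frac14,\frac56\Big),\quad
\Big(\frac16,\frac78\Big),\quad\Big(\frac1{10},\frac{11}{12}\Big),
\]
and if $\omega(n)\leq4$, the first four of them. If $n$ is squarefree, we may take
$(1/p_i,1)$, where $p_i$ is the $i$-th prime. The two sides of \eqref{eq:cond} are
then as follows, rounded to four places.
\begin{center}
\begin{tabular}{l|c|c|c}
& $c$ & left side & right side\\\hline
$\omega(n)\leq4$ & $7/8$ & $4.3750$ & $4.4297$\\
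$\omega(n)\leq5$ & $1$ & $4.8125$ & $4.8375$\\
squarefree, $\omega(n)\leq9$ & $7/8$ & $3.7477$ & $3.8105$\\
squarefree, $\omega(n)\leq13$ & $1$ & $4.2104$ & $4.2342$
\end{tabular}
\end{center}

\subsection{An upper bound for all cyclic groups}
We finally prove Theorem~\ref{thm:asymp}. Removing an element from a minimal
zero-sum shows that $\KK(G)\leq\kk(G)+1$, so it suffices to bound $\kk(\Z_n)$ from
above. Reduce the configuration associated with a zero-sum free multiset $A$. By
Lemma~\ref{Lem:reduced} with $Q=\PP$,
\[
\kk(A)-\kk^*(\Z_n)\leq\int_0^\infty\big(\Phi(Q_s)-\Lambda(Q_s)\big)\,ds,
\]
and all primes in $Q_s$ are larger than $s$.

Put $\omega=\max(\omega(n),\omega_0)$, where $\omega_0$ is a sufficiently large
constant, and let $\Pi_s=\prod_{q\in Q_s}(1+x_q)$. There are at most $\omega$
factors, so the primes larger than $\omega^{1.05}$ contribute only a factor
$1+o(1)$ as $\omega\to\infty$. For the other primes we use $1+x_q\leq q/(q-1)$ and
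Mertens' theorem.

If $s\geq\omega^{1/3}$, we obtain $\Pi_s\leq3.15+o(1)\leq3.2$. Moreover
$\lambda_q\geq0.95$ for $q\in Q_s$, and hence
\[
\Phi(Q_s)-\Lambda(Q_s)\leq\Pi_s-1-1.95\log\Pi_s\leq0.
\]
The last inequality holds at $\Pi_s=1$ and at $\Pi_s=3.2$, and in between by
convexity. If $s<\omega^{1/3}$, we obtain
$\Phi(Q_s)\leq\Pi_s\ll\log\omega/\log(s+2)$. The integral over this range is
$O(\omega^{1/3})$, and the theorem follows.

\end{document}
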